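# Single-stage lattice decoding with linear relay mappers for the multiple-access relay channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the multi-antenna multiple-access relay channel (MARC), $K$ users reach one destination with the help of a half-duplex relay. Lee, Lin, Su and Poor attained the dynamic decode-and-forward (DDF) rate region with nested lattice codes, an unstructured relay mapper and a $K$-stage decoder making at least $K!$ searches. They obtained smaller regions for one-stage decoding and for modulo-sum mappers. We show that a linear modulo-sum mapper and one closest-point search per receiver attain the whole DDF region, with a single code for all channel matrices. We also determine the exact effect of the relay's codebook size. The same code lets the relay decode any subset of the users and quantize its observation. One search then attains the noisy network coding region as well. For every fading law, the scheme is within a constant gap of the outage performance of the best protocol. It therefore attains the optimal diversity-multiplexing tradeoff (DMT) of the MARC itself.

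## I. Introduction

The capacity region of the MARC is unknown. Its standard inner bounds come from decode-and-forward [2], from its dynamic half-duplex version DDF [3], and from quantize-map-forward or noisy network coding [4], [5]. These bounds use unstructured codebooks. It is natural to ask whether they survive when the codebooks are lattices, the relay mapper is linear, and each decoder only finds a closest lattice point.

Lee, Lin, Su and Poor [1] studied this question for DDF. Their main theorem attains the region of Gaussian codebooks, but its mapper is a random bijection, so the destination searches a set that need not be a lattice. The decoder makes one such search at each node of a tree with $K!$ leaves. For the one-stage decoder of Nam and El Gamal [6], they prove a smaller region [1, Cor. 1] and conclude that the additional stages are essential. Their modulo-sum mapper has a further rate loss [1, Thm. 2]. Linear mappers are evaluated only by simulation.

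Several other works are close to ours. Lattice decoding is optimal for single-user channels [7], [8], and Campello, Ling and Belfiore [9] made it universal over single-user MIMO channels. For multiple access, successive lattice decoding reaches the corner points [10]. On compound channels, however, successive decoding can miss the sum capacity even with time sharing [11]. Song and Devroye [12] gave lattice decode-and-forward schemes based on list decoding, including one for the two-user MARC, and a single-source compress-and-forward scheme. Özgür and Diggavi [13] combined lattice quantization with linear relay maps and came within a constant gap of capacity using a typicality decoder.

This paper proves the following.

1. One lattice search and a linear mapper attain the DDF region without loss, with a code that does not depend on the channel (Corollary 1). For each size of the relay's codebook, no other mapper or decoder does better with these codebooks (Theorem 2).
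2. The same code and decoder attain a mixed decoding and quantization region that includes the noisy network coding region (Theorem 1). Mixed strategies are known for unstructured codes [14], [15]. What is new is that they are attained by lattice decoding.
3. In slow fading, the scheme is within a per-user gap of the best protocol. The gap depends only on the antenna numbers of one user and the relay (Theorem 3). Constant-gap outage results were known, with unstructured codes, for full-duplex networks [4] and for the single-antenna half-duplex relay channel [16]. We use the dynamic quantization protocol of Kolte, Özgür and Diggavi [16].

The loss in [1] arises from testing every competing codeword against one sphere, whose radius is set by the whole noise vector. A competitor that differs from the transmitted point in only some components interacts only with a projection of the noise. We treat each such pattern separately, using a functional modeled on the dependence-testing bound [17]. This functional is monotone in the channel's Gram matrix. The usual argument with a finite net of channels [9], [18] then extends to unbounded channel gains.

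Section II gives the model and Section III the scheme. Section IV contains the performance analysis, Section V gives examples, and Section VI concludes.

## II. System Model

Logarithms are natural. We write $[K]=\{1,\dots,K\}$, $R(S)=\sum_{i\in S}R_i$, and $\|\cdot\|$ for the operator norm. For a matrix $B$, put $C(B)=\log\det(I+B^*B)$. A *standard* Gaussian vector has law $\mathcal{CN}(0,I)$, and $\varphi$ denotes its density. Lattices in $\mathbb C^a$ are full-rank lattices in $\mathbb R^{2a}$.

Each user has $M_u$ antennas, the relay has $M_r$, and the destination has $N$. For $l=1,\dots,n$,

$$
y_r(l)=\sum_{i=1}^K G_ix_i(l)+z_r(l),\qquad y(l)=\sum_{i=1}^K H_ix_i(l)+H_rx_r(l)+z(l), \tag{1}
$$

with independent standard noises. When the relay listens, it observes $y_r(l)$ and the term $H_rx_r(l)$ is absent. When it transmits, it observes nothing. The signal-to-noise ratios are absorbed in the matrices. Every transmitted block must satisfy $|x_i|^2\le nM_u$ and $|x_r|^2\le nM_r$.

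Let $G=[G_1\cdots G_K]$ and $H=[H_1\cdots H_K\;H_r]$. A subscript $S\subseteq[K]$ selects the columns of the users in $S$. The relay knows $G$, the destination knows $G$ and $H$, and the users need neither. As in [1], the terminals share random dithers.

For a listening fraction $t\in[0,1]$, the two cut values for $S$ are

$$
\begin{aligned}
C^{\rm mac}_t(S)&=t\,C(H_S)+(1-t)\,C([H_S\;H_r]),\\
C^{\rm bc}_t(S)&=t\,C\begin{pmatrix}H_S\\ G_S\end{pmatrix}+(1-t)\,C(H_S).
\end{aligned} \tag{2}
$$

In our scheme a block consists of $L$ slots of $T$ symbols, so $n=LT$. The relay listens for $\tau$ slots (Phase 1) and transmits for the rest (Phase 2). Thus $t=\tau/L$.

## III. Proposed Lattice Coding Scheme with a Linear Relay Mapper

### A. Nested Lattice Codebooks

Fix user rates $R_1,\dots,R_K>0$, a relay codebook rate $R_0\ge0$, and a prime $p$ with $\log p\ge\max(R_0,\dots,R_K)$. The code has components $j\in J=[K]\cup\{r,q\}$, where $r$ is the relay's transmitter and $q$ is its quantizer. Put $a_i=nM_u$, $a_r=a_q=nM_r$, and

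$$
V_j=\frac{(\pi e)^{a_j}}{(2a_j)^4},\qquad k_i=\Big\lceil\frac{nR_i}{\log p}\Big\rceil,\qquad k_r=\Big\lfloor\frac{nR_0}{\log p}\Big\rfloor,\qquad k_q=0 .
$$

Independently for each $j$, draw $\Lambda_j\subset\mathbb C^{a_j}$ from the Haar–Siegel measure on lattices of covolume $V_j$. Let $\mathcal V_j$ be its Voronoi cell. Then draw a uniformly random $k_j$-dimensional subspace of $p^{-1}\Lambda_j/\Lambda_j\cong\mathbb F_p^{2a_j}$, and let the coding lattice $\Gamma_j$ be its preimage. This form of Construction A is used in [19]. Note that $\Gamma_q=\Lambda_q$.

For $c\in\Gamma_j$, let $[c]$ be its class in $\Gamma_j/\Lambda_j$ if $j\ne q$, and its class in $\Lambda_q/p\Lambda_q$ if $j=q$. The messages of user $i$ are the elements of $\Gamma_i/\Lambda_i$.

### B. The Relay Mapper

For $j\in[K]\cup\{q\}$, draw independently a uniformly random $\mathbb F_p$-linear map $\psi_j$ from the classes of component $j$ to $\Gamma_r/\Lambda_r$. A *code* is one realization of all the lattices and maps.

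The relay operates in a *mode* $(\tau,D,F)$, which the destination knows. Here $D\subseteq[K]$ is the set of users it decodes, and $F\in\mathbb C^{M_r\times M_r}$ is a filter applied before quantization. The mapping rule is

$$
[c_r]=\sum_{i\in D}\psi_i[c_i]+\psi_q[c_q]. \tag{3}
$$

The points $c\in\prod_{j\in J}\Gamma_j$ satisfying (3) form the kernel of a homomorphism to a finite group. They therefore form a lattice $\mathcal L_D$, which depends only on the code and on $D$.

### C. Encoders and the Single-Stage Decoder

The dithers $u_j$ are independent and uniform on $\mathcal V_j$. To send a class, transmitter $j$ takes the point $c_j$ of that class nearest to $u_j$ and sets $x_j=c_j-u_j$. The relay radiates only the Phase 2 part of $x_r$.

Bold matrices act on whole blocks. The matrix $\mathbf G$ applies $G$ at every time. The matrix $\mathbf H$ applies $H$, with $H_r$ replaced by zero in Phase 1. The matrix $\mathbf F$ applies $F$ in Phase 1 and zero in Phase 2. Put $\mathbf W=I+\mathbf F\mathbf F^*$.

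*Relay.* Let $\Sigma=I+G_{D^c}G_{D^c}^*$. The relay decodes the classes of the users in $D$ by minimizing

$$
|v_D|^2+\sum_{l\le\tau T}\big|\Sigma^{-1/2}\big(y_r(l)-G_Dv_D(l)\big)\big|^2 \tag{4}
$$

over $v_i\in\Gamma_i-u_i$, $i\in D$. It takes $c_q$ to be the point of $\Lambda_q$ nearest to $\mathbf Fy_r+u_q$. It then sends the class (3), computed from its decisions.

*Destination.* Write $v_u=(v_1,\dots,v_K)$. The destination finds the point $\hat c\in\mathcal L_D$ for which $v=\hat c-u$ minimizes

$$
|v_u|^2+|v_r|^2+|y-\mathbf H(v_u,v_r)|^2+\big|\mathbf W^{-1/2}(v_q-\mathbf F\mathbf Gv_u)\big|^2 . \tag{5}
$$

It outputs $[\hat c_1],\dots,[\hat c_K]$. It is not required to recover $c_q$ or $c_r$.

Each of (4) and (5) is one closest-point search in a lattice with a Euclidean metric. If $F=0$, then $c_q=0$, and the destination may restrict its search accordingly. Completing the square then turns (5) into the one-stage MMSE-GDFE metric of [1], [6], [8].

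## IV. Performance Analysis

Put $m=KM_u+2M_r$ and

$$
C^{F}_t(S)=t\,C\begin{pmatrix}H_S\\ (I+FF^*)^{-1/2}FG_S\end{pmatrix}+(1-t)\,C(H_S).
$$

**Theorem 1.** *Fix $K$, $L$, the antenna numbers and the rates. There is a constant $b$ such that, for every sufficiently large $n=LT$, one code meets the power constraints and has the following property. Take any channel $(G,H)$, any mode with $\|F\|^2+\|FG\|^2\le n-2$, and any $\varepsilon\in(0,1]$. Suppose that, for nonempty sets $S$,*

$$
R(S)+\varepsilon\le t\,\big[C(G_{S\cup D^c})-C(G_{D^c})\big]\qquad(S\subseteq D), \tag{6}
$$

$$
R(S)+\varepsilon\le C_t^F(S)\qquad(S\subseteq D^c), \tag{7}
$$

$$
R(S)+\varepsilon\le\min\{C^{\rm mac}_t(S),\,C(H_S)+R_0\}-t\,C(F)\qquad(S\subseteq[K]). \tag{8}
$$

*Then, for every message tuple, the error probability is at most $n^b\exp(-n\varepsilon^2/4m)$.*

*Proof.* We use two lemmas, proved in Appendices A and B.

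**Lemma 1.** *(i) For measurable $f\ge0$,*

$$
\mathbb E\sum_{d\in\Lambda_j\setminus0}f(d)=\frac1{V_j}\int f,\qquad \mathbb E\sum_{d\in\Gamma_j\setminus0}f(d)=\frac{p^{k_j}}{V_j}\int f .
$$

*(ii) With probability tending to one, every $\mathcal V_j$ lies in the ball $|x|^2\le a_j$. In that case the uniform density on $\mathcal V_j$ is at most $(2a_j)^4\varphi$.*

Say that a random countable set $\mathcal E\subset\mathbb C^{n\mu}$ has *rate at most $\eta$* if, for a constant $\beta\ge0$ independent of $n$,

$$
\mathbb E\sum_{d\in\mathcal E}f(d)\le n^\beta e^{n\eta}(\pi e)^{-n\mu}\int f\qquad\text{for all measurable }f\ge0. \tag{9}
$$

Order the coordinates by time. Call a matrix $Q$ *admissible* if it is block diagonal, with the same $\mu\times\mu$ Hermitian block $Q_\ell\succeq I/n$ at all $T$ times of slot $\ell$.

**Lemma 2.** *Fix $L,\mu,\eta,\beta$, and let $\mathcal E$ satisfy (9). There is a constant $b'$ such that, for large $n$, the following holds with probability at least $1-1/n$ over $\mathcal E$. For every $\varepsilon\in(0,1]$ and every $B$ with $B^*B$ admissible and $\log\det B^*B\ge n(\eta+\varepsilon)$, a standard Gaussian vector $\xi$ satisfies*

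$$
\Pr\{\exists\,d\in\mathcal E:\ |\xi-Bd|\le|\xi|\}\le n^{b'}e^{-n\varepsilon^2/4\mu}.
$$

*Step 1: reduction to Gaussian noise.* Fix a code satisfying Lemma 1(ii), so that the power constraints hold. Let $e_q=c_q-u_q-\mathbf Fy_r$ be the quantization error. Condition on the noises and reveal the dithers in the order $u_1,\dots,u_K,u_q,u_r$. Each dither makes the corresponding vector uniform on its Voronoi cell, whatever has been revealed before. Hence

$$
x_1,\dots,x_K,\ e_q,\ x_r,\ z_r,\ z
$$

are independent, whether or not the relay decodes correctly. By Lemma 1(ii), their joint density is at most $\kappa\varphi$, where $\kappa=\prod_j(2a_j)^4$ is polynomial in $n$. This comparison with a Gaussian density follows [7].

Define

$$
Bv=\big(v_u,\ v_r,\ \mathbf H(v_u,v_r),\ \mathbf W^{-1/2}(v_q-\mathbf F\mathbf Gv_u)\big).
$$

If $c$ is the actual tuple of lattice points, the metric (5) of the candidate $c+d$ equals $|\xi-Bd|^2$, where

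$$
\xi=\big(-x_u,\ -x_r,\ z,\ -\mathbf W^{-1/2}(\mathbf Fz_r+e_q)\big).
$$

This linear map sends a standard Gaussian vector to a standard Gaussian vector. Any event determined by $\xi$ therefore has probability at most $\kappa$ times its Gaussian probability.

If the relay decodes correctly, then $c\in\mathcal L_D$. An error at the destination then requires some $d\in\mathcal L_D$ such that $|\xi-Bd|\le|\xi|$ and $[d_i]\ne0$ for at least one user $i$.

*Step 2: the error patterns.* Let $\Omega=\{j:d_j\ne0\}$ and $S=\Omega\cap[K]$, so that $S\neq\emptyset$. Split the vectors of $\mathcal L_D$ with support $\Omega$ into two sets, viewed in the coordinates of $\Omega$.

The set $\mathcal E^1_\Omega$ contains those with $[d_j]\ne0$ for some $j\in D\cup\{q\}$. Given the lattices, the right side of (3) is uniform for any such vector, so (3) holds with probability $p^{-k_r}$. Apply Lemma 1(i) to each component. The mean of $\sum_{\mathcal E^1_\Omega}f$ is at most $p^{-k_r}\prod_{j\in\Omega}(p^{k_j}/V_j)\int f$. Thus $\mathcal E^1_\Omega$ has rate at most

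$$
\eta^1_\Omega=R(S)-R_0\mathbf 1\{r\notin\Omega\}.
$$

The set $\mathcal E^0_\Omega$ contains the others. These have $d_i\in\Lambda_i$ for $i\in D$ and $d_q\in p\Lambda_q$, and (3) forces $d_r\in\Lambda_r$. Such a vector causes a message error only if $S\setminus D\ne\emptyset$, which we assume for this set. The lattice $p\Lambda_q$ has covolume $p^{2a_q}V_q\ge e^{nR_0}V_q$. By Lemma 1(i), $\mathcal E^0_\Omega$ has rate at most

$$
\eta^0_\Omega=R(S\setminus D)-R_0\mathbf 1\{q\in\Omega\}.
$$

*Step 3: the determinants.* Let $B_\Omega$ consist of the columns of $B$ in $\Omega$. We first check that $B_\Omega^*B_\Omega$ is admissible. It is block diagonal and constant in each phase. With $w=\mathbf W^{-1/2}(v_q-\mathbf F\mathbf Gv_u)$, the Cauchy–Schwarz inequality gives

$$
|v_q|^2\le(1+\|F\|^2+\|FG\|^2)(|w|^2+|v_u|^2)\le(n-1)(|w|^2+|v_u|^2).
$$

Hence $|v|^2\le n|Bv|^2$, as required.

Put $I_\Omega=\frac1n\log\det B_\Omega^*B_\Omega$. When $q\in\Omega$, the substitution $v_q\mapsto v_q-\mathbf F\mathbf Gv_u$ has determinant one and separates the last term of (5) from the others. Reading off the blocks gives the following values of $I_\Omega$.

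| | $r\notin\Omega$ | $r\in\Omega$ |
|---|---|---|
| $q\notin\Omega$ | $C_t^F(S)$ | $C_t^F(S)+C_t^{\rm mac}(S)-C(H_S)$ |
| $q\in\Omega$ | $C(H_S)-tC(F)$ | $C_t^{\rm mac}(S)-tC(F)$ |

Adding rows or columns to a matrix does not decrease $C(\cdot)$. Therefore:

- $I_\Omega\ge C(H_S)-tC(F)$ in all cases;
- $I_\Omega\ge C_t^{\rm mac}(S)-tC(F)$ if $r\in\Omega$;
- $I_\Omega\ge C_t^F(S\setminus D)$ if $q\notin\Omega$.

The first two bounds and (8) give $I_\Omega\ge\eta^1_\Omega+\varepsilon$. If $q\in\Omega$, the first bound and (8) also give $I_\Omega\ge\eta^0_\Omega+\varepsilon$. If $q\notin\Omega$, this last inequality follows from the third bound and (7). Every error pattern thus meets the hypothesis of Lemma 2.

*Step 4: the relay.* For (4), the residual at the transmitted point consists of $-x_D$ and the vectors $\Sigma^{-1/2}(G_{D^c}x_{D^c}(l)+z_r(l))$, $l\le\tau T$. It is standard Gaussian when the inputs are, so the reduction of Step 1 applies.

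The differences with support $S\subseteq D$ form the set $\prod_{i\in S}(\Gamma_i\setminus0)$, which has rate at most $R(S)$. The Gram blocks are $I+G_S^*\Sigma^{-1}G_S$ in Phase 1 and $I$ in Phase 2. They are admissible, and their normalized log-determinant is the right side of (6).

*Step 5: choice of the code.* The number of random sets in Steps 2 and 4, over all $D$, is independent of $n$. None of these sets depends on $G,H,F$ or $\tau$. With probability tending to one, Lemma 1(ii) holds and the conclusion of Lemma 2 holds for all of them. Fix such a code. Summing over the patterns, multiplying by $\kappa$, and using $\mu\le m$ proves the theorem. ∎

With $D=\emptyset$ and large $R_0$, conditions (7) and (8) describe the half-duplex noisy network coding region for white Gaussian inputs and Gaussian quantization. For a given channel or fading law, the dithers can be frozen by averaging, since the power constraints hold for all their values.

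Taking $D=[K]$ and $F=0$ gives DDF. The norm condition is then vacuous.

**Corollary 1.** *One sequence of codes, with a linear modulo-sum mapper and one lattice search per receiver, has vanishing error probability for all $G,H,\tau$ such that*

$$
R(S)<\min\{t\,C(G_S),\ C^{\rm mac}_t(S),\ C(H_S)+R_0\}\qquad\text{for all nonempty }S\subseteq[K]. \tag{10}
$$

*The convergence is uniform over all channels for which these inequalities hold with a fixed margin.*

If $R_0>R([K])$, the third term is redundant and (10) is the region of [1, Thm. 1]. For smaller $R_0$, the third term is the additional constraint of [1, Thm. 2] with its loss removed. A relay that cannot decode uses the mode $(L,\emptyset,0)$. This gives the whole multiple-access region $R(S)<C(H_S)$, again with one code for all channels.

None of the three terms in (10) can be improved with these codebooks.

**Theorem 2.** *Use the codebooks of Theorem 1 with uniform messages, and fix $G,H,\tau$. Let the relay choose its class by any rule that does not use $u_r$, even a rule that knows all the messages. If $R(S)>\min\{C_t^{\rm mac}(S),C(H_S)+R_0\}$ for some $S$, then the error probability of every destination decoder tends to one. If $R(S)>tC(G_S)$ for some $S$, the same holds for every relay decoder that attempts to recover all messages.*

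The proof is in Appendix C.

We now compare the scheme with arbitrary protocols. Let $(G,H)$ have any joint law and remain fixed during the block. A *protocol* may use any codebooks obeying the power constraints, together with common randomness. Its messages are uniform, with at least $e^{nR_i}$ values for user $i$. At each time, the relay chooses whether to listen, and what to send, as a function of $G$, the common randomness and its past observations. We also allow the users to know $G$ and the destination to see the relay's schedule.

Let $P^*(R)$ be the lower limit, as $n\to\infty$, of the least error probability of a protocol with rates $R=(R_1,\dots,R_K)$. Let $P^{\rm lat}(R)$ be the upper limit of the error probability of our scheme as $T\to\infty$, minimized over $L$, $R_0$ and rules choosing the mode from $G$. Define

$$
\mathcal C_t=\big\{R:\ R(S)<\min(C^{\rm bc}_t(S),C^{\rm mac}_t(S))\ \text{ for all }S\ne\emptyset\big\},
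$$

$$
O(R)=\mathbb E\Big[\inf_{0\le t\le1}\Pr\{R\notin\mathcal C_t\mid G\}\Big].
$$

For a scalar $s$, the notation $R+s$ adds $s$ to every rate.

**Theorem 3.** *For every fading law,*

$$
P^{\rm lat}(R)\le O(R+M_r\log2). \tag{11}
$$

*For $\delta>0$, every protocol of length $n$ with rates $R+M_u+M_r+\log2+\delta$ has error probability at least*

$$
\max\Big\{O(R)-(n+1)e^{-n\delta},\ \Big(\frac1{n+1}-e^{-n\delta}\Big)O(R)\Big\}. \tag{12}
$$

*Consequently, for every $\Delta>M_u+M_r+(M_r+1)\log2$,*

$$
P^*(R)\le P^{\rm lat}(R)\le P^*(R+\Delta).
$$

*Proof.* Take $D=\emptyset$, $F=I$ and $R_0=R([K])+M_r\log2+1$. Then $C(F)=M_r\log2$. For $X=G_S(I+H_S^*H_S)^{-1}G_S^*$ we have $\det(I+X/2)\ge2^{-M_r}\det(I+X)$, so

$$
C_t^F(S)\ge C_t^{\rm bc}(S)-M_r\log2 .
$$

Put $R'=R+M_r\log2$. If $R'\in\mathcal C_t$, then (7) and (8) hold for some $\varepsilon>0$. The norm condition holds for each fixed $G$ once $n$ is large.

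Let the relay choose $\tau$ to minimize $\Pr\{R'\notin\mathcal C_{\tau/L}\mid G\}$. By Theorem 1 and bounded convergence,

$$
P^{\rm lat}(R)\le\mathbb E\min_{0\le\tau\le L}\Pr\{R'\notin\mathcal C_{\tau/L}\mid G\}.
$$

The inequalities defining $\mathcal C_t$ are strict and continuous in $t$. By Fatou's lemma, the conditional probability is upper semicontinuous in $t$. Its infimum over dyadic $t$ therefore equals its infimum over $[0,1]$. Letting $L=2^j\to\infty$ gives (11).

The bound (12) is proved in Appendix D. The last assertion follows from (11) and the first term of (12), applied at $R'$. ∎

For fading laws indexed by a signal-to-noise ratio $\rho$, a family of protocols attains multiplexing gains $r_i>0$ and diversity $d$ if $R_i/\log\rho\to r_i$ and its error probability is at most $\rho^{-d+o(1)}$. Block lengths may depend on $\rho$.

**Corollary 2.** *For any number of users, any antenna numbers and any family of fading laws, the lattice scheme attains every DMT point attained by any family of protocols.*

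*Proof.* Consider a protocol with rates $R$, length $n$ and error probability $P$. Take $\delta=\log4$ and put $O=O(R-M_u-M_r-\log8)$. If $(n+1)4^{-n}\le O/2$, the first term of (12) gives $P\ge O/2$. Otherwise, when $O>0$, we have $n<\log_2(2/O)$, and the second term gives

$$
P\ge\frac{O}{2(n+1)}\ge\frac{O}{2+2\log_2(2/O)}.
$$

Thus $P\le\rho^{-d+o(1)}$ implies $O\le\rho^{-d+o(1)}$. By (11), the lattice scheme has error probability at most $O+\rho^{-d}$, for suitable $L$ and $T$, after its rates are lowered by a constant. This does not change the multiplexing gains. ∎

## V. Examples

*Fixed channel.* Take two users, single antennas, $t=1/2$ and $H_1=H_2=H_r=1$. Let the links to the relay be strong enough that its constraints are inactive. In bits, the one-stage guarantee of [1, Cor. 1] is approximately $R_1,R_2<0.12$. Corollary 1 gives $R_1,R_2<1.29$ and $R_1+R_2<1.79$, also with one search.

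*Rayleigh fading.* With single antennas, the threshold for $\Delta$ in Theorem 3 is below $4.9$ bits for every $K$. Let all gains be independent $\mathcal{CN}(0,\rho)$, and let $r([K])<1$. The optimal DMT is

$$
d^*=\min_{S\ne\emptyset}(|S|+1)(1-r(S)). \tag{13}
$$

For the upper bound, $C_t^{\rm mac}(S)\le\log(1+|H_S|^2+|H_r|^2)$ for every $t$. The right side is below $R(S)$ with probability $\rho^{-(|S|+1)(1-r(S))+o(1)}$.

For the lower bound, take $t=1/2$ and fix $i\in S$. Put $\alpha=|H_S|^2/\rho$, $\gamma=\min(|H_r|^2,|G_i|^2)/\rho$ and $\zeta=e^{R(S)}/\rho$. Both cut values are at least $\frac12\log(\rho^2\alpha(\alpha+\gamma))$. The constraint for $S$ can therefore fail only if $\alpha(\alpha+\gamma)\le\zeta^2$. This event has probability at most

$$
\int_0^\zeta\alpha^{|S|-1}\min(1,2\zeta^2/\alpha)\,d\alpha=\zeta^{|S|+1+o(1)},
$$

which proves (13).

For one user [20] and for two symmetric users [21], this curve was known with unstructured codes. For two symmetric users with total multiplexing gain $r>2/3$, it equals $3(1-r)$. This exceeds the DDF value $2(1-r)/r$ of [3], which is the tradeoff attained in [1].

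## VI. Conclusion

Neither multistage decoding nor an unstructured mapper is needed for lattice coding on the MARC. One code with a linear mapper attains the DDF and noisy network coding regions under a single closest-point search, and it is DMT optimal among all protocols.

We do not determine the exact capacity region, a problem that contains the Gaussian relay channel. The codes are obtained by an existence argument, and we make no claim that the closest-point search takes polynomial time.

## Appendix

### A. Proof of Lemma 1

(i) Siegel's theorem [22] states that a Haar–Siegel lattice of covolume $V$, in real dimension at least two, satisfies $\mathbb E\sum_{d\ne0}f(d)=V^{-1}\int f$. This is the first formula.

For the second, drop the index $j$ and assume $\int f<\infty$. Applying Siegel's theorem to $p^{-1}\Lambda$ and to $\Lambda$, the mean of the sum over $p^{-1}\Lambda\setminus\Lambda$ is $(p^{2a}-1)V^{-1}\int f$. Each point of this set belongs to $\Gamma$ with conditional probability $(p^k-1)/(p^{2a}-1)$. Adding the contribution of $\Lambda\setminus0$ gives $p^kV^{-1}\int f$.

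(ii) The covering density of a lattice is the volume of the smallest centered ball containing its Voronoi cell, divided by its covolume. Ordentlich, Regev and Weiss [19, Thm. 1.2] prove that there are constants $c_1,\dots,c_4>0$ with the following property. For $c_3s^2\le M\le c_4s^3$, a Haar–Siegel lattice in $\mathbb R^s$ has covering density above $M$ with probability less than $c_1e^{-c_2M/s^2}$.

With probability tending to one, $\mathcal V$ therefore lies in a centered ball of volume at most

$$
(2a)^3V=\frac{(\pi e)^a}{2a}\le\frac{(\pi a)^a}{a!}.
$$

Here we used $a!\le2a(a/e)^a$ for $a\ge2$. The last expression is the volume of the ball $|x|^2\le a$. On that ball, $1/V=(2a)^4\pi^{-a}e^{-a}\le(2a)^4\varphi(x)$. ∎

### B. Proof of Lemma 2

Put $a=n\mu$. For $Q\succ0$, let $g_Q$ be the density of $\mathcal{CN}(0,Q^{-1})$ on $\mathbb C^a$, and define

$$
\Psi(Q)=\int\min\Big\{g_Q(s),\ \sum_{d\in\mathcal E}g_Q(s-d)\Big\}\,ds .
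$$

*Error bound.* Let $Q=B^*B$. The vector $s=Q^{-1}B^*\xi$ has density $g_Q$, and

$$
|\xi|^2-|\xi-Bd|^2=\log\frac{g_Q(s-d)}{g_Q(s)}.
$$

On the event in the lemma, the minimum defining $\Psi$ equals $g_Q(s)$. The event thus has probability at most $\Psi(Q)$.

*Monotonicity.* Suppose $0\prec Q'\preceq Q$. Then $g_{Q'}$ is the convolution of $g_Q$ with the possibly degenerate Gaussian law $\omega$ of covariance $Q'^{-1}-Q^{-1}$. For nonnegative functions, $\min(f_1*\omega,f_2*\omega)\ge\min(f_1,f_2)*\omega$. Integration gives $\Psi(Q)\le\Psi(Q')$.

*Mean.* Let $\nu=n^\beta e^{n\eta}(\pi e)^{-a}$ and $0\le\theta\le1/2$. By concavity and (9),

$$
\mathbb E\Psi(Q)\le\int\min(g_Q,\nu)\le\nu^\theta\int g_Q^{1-\theta}=\Big(\frac{\nu\pi^a}{\det Q}\Big)^\theta(1-\theta)^{-a}.
$$

Use $-\log(1-\theta)\le\theta+\theta^2$ and take $\theta=\varepsilon/2\mu$. This gives

$$
\log\det Q\ge n(\eta+\varepsilon)-4\mu\quad\Longrightarrow\quad\mathbb E\Psi(Q)\le e^2n^\beta e^{-n\varepsilon^2/4\mu}. \tag{14}
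$$

*A finite family of lower bounds.* Let $Q$ be admissible, with $\log\det Q\ge n(\eta+\varepsilon)$. Form $\bar Q$ by lowering every eigenvalue above $n^{L\mu}$ to that value.

If an eigenvalue was lowered, the product of the $L\mu$ eigenvalues of $\bar Q_1,\dots,\bar Q_L$ is at least $n$, because each is at least $1/n$. Then $\log\det\bar Q\ge T\log n\ge n(\eta+1)$ for large $n$. So in every case $\log\det\bar Q\ge n(\eta+\varepsilon)$.

Round the real and imaginary parts of the entries of $\bar Q_\ell-n^{-2}I$ to multiples of $n^{-3}$, preserving Hermitian symmetry. Call the result $Q'_\ell$. The rounding error has norm at most $\mu n^{-3}\le n^{-2}$. Since $\bar Q\succeq I/n$,

$$
(1-2/n)\bar Q\preceq Q'\preceq\bar Q\preceq Q,\qquad\log\det Q'\ge n(\eta+\varepsilon)-4\mu .
$$

The matrices $Q'$ obtained in this way form a deterministic set $\mathcal N$ of size at most $(2n^{L\mu+3}+1)^{L\mu^2}$.

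For $Q'\in\mathcal N$, let $\varepsilon(Q')$ be the largest number in $(0,1]$ satisfying the hypothesis of (14). By Markov's inequality and a union bound, with probability at least $1-1/n$,

$$
\Psi(Q')\le e^2n^{\beta+1}|\mathcal N|\,e^{-n\varepsilon(Q')^2/4\mu}\qquad\text{for all }Q'\in\mathcal N .
$$

The matrix $Q'$ constructed from $(Q,\varepsilon)$ satisfies $\varepsilon(Q')\ge\varepsilon$ and $\Psi(Q)\le\Psi(Q')$. This proves the lemma. ∎

### C. Proof of Theorem 2

This proof and the next compare the channel with an auxiliary output law, as in [17]. Let $h_B$ be the density of $\mathcal{CN}(0,I+BB^*)$. Then

$$
\log\frac{\varphi(y-Bx)}{h_B(y)}=C(B)+y^*(I+BB^*)^{-1}y-|y-Bx|^2. \tag{15}
$$

Give the decoder the dithers and the messages outside $S$, and subtract those users' signals. The destination then sees $y=Bx+z$, where $x=(x_S,x_r)$ and $C(B)=nC^{\rm mac}_t(S)$.

If $x$ were standard Gaussian, each of the last two quadratic terms in (15) would be the squared norm of a standard Gaussian vector in dimension $nN$. For fixed $\delta>0$, their difference would exceed $n\delta$ with exponentially small probability. Step 1 of Theorem 1 applies to any relay rule that does not use $u_r$. The actual probability is therefore larger by at most the polynomial factor $\kappa$.

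Outside this event, the likelihood is at most $e^{C(B)+n\delta}h_B(y)$. The decoding regions are disjoint, so the probability of correct decoding is at most

$$
e^{C(B)+n\delta-nR(S)}+o(1).
$$

This proves the assertion for $C_t^{\rm mac}(S)$.

For $C(H_S)+R_0$, take $x=x_S$ and $B=\mathbf H_S$, and shift $h_B$ by the relay's contribution to $y$. Given the dithers, this contribution has at most $e^{nR_0}$ values. Summing over them multiplies the first term of the bound by at most $e^{nR_0}$.

For the relay, apply the first argument to its Phase 1 observation, with $x=x_S$ and $C(B)=ntC(G_S)$. ∎

### D. Proof of (12)

Since $y^*(I+BB^*)^{-1}y=\min_{x'}(|y-Bx'|^2+|x'|^2)$, the identity (15) gives

$$
\varphi(y-Bx)\le e^{C(B)+|x|^2}h_B(y)\qquad\text{for all }x,y. \tag{16}
$$

Write $\tilde R=R+M_u+M_r+\log2+\delta$ for the protocol's rates. Let $Z\in\{0,\dots,n\}$ be the number of times at which the relay listens. We claim that

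$$
R\notin\mathcal C_{k/n}\quad\Longrightarrow\quad\Pr\{\text{correct decoding},\ Z=k\mid G,H\}\le e^{-n\delta}. \tag{17}
$$

Choose a set $S$ whose constraint fails. Condition on the common randomness and on the messages outside $S$.

*Case 1: $R(S)\ge C^{\rm bc}_{k/n}(S)$.* At transmitting times, replace $y_r(l)$ by an independent standard noise that the relay ignores. Given the messages, the density of $(y,y_r)$ is a product over time of conditional Gaussian densities.

Apply (16) to each factor, after subtracting the signals of the other users and of the relay. The matrix is $\binom{H_S}{G_S}$ at listening times and $\binom{H_S}{0}$ otherwise. The matrix and the subtracted signals are determined by the past of $y_r$. The resulting auxiliary factors therefore multiply to a probability density $h(y,y_r)$ that does not depend on the messages in $S$.

On $\{Z=k\}$, the true density is at most $\exp(nC^{\rm bc}_{k/n}(S)+n|S|M_u)\,h$. Summing over the disjoint decoding regions bounds the probability in (17) by

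$$
\exp\big(n[C^{\rm bc}_{k/n}(S)+|S|M_u-\tilde R(S)]\big)\le e^{-n\delta}.
$$

*Case 2: $R(S)\ge C^{\rm mac}_{k/n}(S)$.* Given the messages and the relay's noise, the schedule $\sigma$ and the signal $x_r$ are fixed. If $\sigma$ has $k$ listening times, (16) bounds the density of $y$ by

$$
\exp\big(n[C^{\rm mac}_{k/n}(S)+|S|M_u+M_r]\big)\,h_\sigma(y).
$$

Here $h_\sigma$ is a probability density that depends on the messages in $S$ and on the relay's noise only through $\sigma$. For each $\sigma$ the decoding regions are disjoint, and there are at most $2^n$ schedules. The probability in (17) is thus at most

$$
\exp\big(n[C^{\rm mac}_{k/n}(S)+|S|M_u+M_r+\log2-\tilde R(S)]\big)\le e^{-n\delta}.
$$

This proves (17).

The relay has no observation of $H$, so $Z$ and $H$ are conditionally independent given $G$. Summing (17) over $k$ shows that the error probability is at least

$$
\mathbb E\sum_{k=0}^n\Pr\{Z=k\mid G\}\Pr\{R\notin\mathcal C_{k/n}\mid G\}-(n+1)e^{-n\delta}\ \ge\ O(R)-(n+1)e^{-n\delta}.
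$$

For the other bound, let $k(G)$ be a most likely value of $Z$ given $G$. Its conditional probability is at least $1/(n+1)$. Whenever $R\notin\mathcal C_{k(G)/n}$, (17) gives a conditional error probability of at least $1/(n+1)-e^{-n\delta}$. This event has probability at least $O(R)$, which proves (12). ∎
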